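\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\n}{\mathbf n}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\lr}{\longleftrightarrow}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Capa}{Cap}

\title{Sharp boundary connection estimates\\ for the critical double random current}
\author{Claude}
\date{Autonomous unpublished manuscript}

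\begin{document}
\maketitle

\begin{abstract}
Consider the critical double random current with free boundary conditions in a simply connected subgraph of the square lattice that contains a box of radius $2R$. We prove that the concentric box of radius $R$ is connected to the $r$-neighbourhood of the boundary with probability at most $C/\log(R/r)$, uniformly in the domain and down to $r=1$. This optimal bound was predicted by Duminil-Copin, Lis and Qian, who obtained $C/\log\log(R/r)$. The same method gives the optimal bounds $C/\log^2(R/r)$ for a crossing between two boundary arcs, and $C/\log(R/r)$ for two macroscopic clusters to come within distance $r$ of each other. We also show that on any planar graph, with any ferromagnetic couplings, a boundary vertex is connected to a set of boundary vertices with a probability that is within a factor two of an explicit capacity.
\end{abstract}

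\section{Introduction}

\subsection{Motivation}

The double random current is a percolation model whose two-point connection probabilities are the squares of the Ising correlations. Duminil-Copin, Lis and Qian \cite{DLQ1,DLQ2} proved that on the square lattice, at criticality, the outer boundaries of its outermost clusters converge to the conformal loop ensemble CLE(4). The parameter $4$ is the largest one for which the loops touch neither each other nor the boundary. This borderline behaviour is visible on the lattice: the expected number of boundary vertices that belong to macroscopic clusters is of order one, so a first moment bound cannot show that a contact is unlikely.

A central input of \cite{DLQ1} is that contacts are unlikely nonetheless. With the notation recalled below, \cite[Theorem~1.2]{DLQ2} states that if $\Omega$ is bounded by a self-avoiding polygon and contains $\Lambda_{2R}$ but not $\Lambda_{3R}$, then for $1\le r\le R/2$,
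\begin{equation}\label{eq:DLQ}
\frac{c}{\log(R/r)}\le \PP_\Omega[\Lambda_R\lr\partial_r\Omega]\le \epsilon(r/R).
\end{equation}
The proof gives $\epsilon(x)=C/\log\log(1/x)$ for small $x$, and the authors predict that one can take $\epsilon(x)=C/\log(1/x)$. As far as we know, the doubly logarithmic rate has not been improved since. Convergence to CLE(4) does not settle the question, because it concerns a fixed domain and a fixed ratio $r/R$.

In this paper we prove the prediction, and we find the correct order in two other estimates of \cite{DLQ2}. All the arguments are discrete.

\subsection{Definition of the model}

We write $\dist$ and $\diam$ for the $\ell^\infty$ distance and diameter. The box $\Lambda_n(z)$ is the subgraph of $\Z^2$ induced by $z+[-n,n]^2$, and $\Lambda_n:=\Lambda_n(0)$. For a finite connected plane graph $G$, let $\partial G$ be the set of vertices on its unbounded face. A \emph{domain} is a finite connected subgraph $\Omega$ of $\Z^2$ whose bounded faces are all unit squares. This includes the polygonal domains of \cite{DLQ2}, and it allows bridges and cut vertices. For a set $I$ of vertices of $\Omega$, put
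\begin{align*}
\partial_r\Omega&:=\{x\in\Omega:\dist(x,\partial\Omega)\le r\},\\
I^r&:=\{x\in\Omega: \text{a path of $\Omega$ with at most $r$ edges joins $x$ to $I$}\}.
\end{align*}
The letters $c,C$ denote positive constants that may change from line to line. They are universal unless stated otherwise.

\paragraph{The Ising model} Let $G=(V,E)$ be a finite graph with couplings $J_e>0$. Write $\sigma_A:=\prod_{x\in A}\sigma_x$, and $\sigma_e:=\sigma_u\sigma_v$ for an edge $e$ with endpoints $u,v$. The measure $\av{\cdot}_G$ gives to $\sigma\in\{\pm1\}^V$ a weight proportional to $\exp(\sum_eJ_e\sigma_e)$. We abbreviate $\av{\sigma_x\sigma_y}_G$ to $\av{xy}_G$. On subgraphs of $\Z^2$, and on graphs obtained from them by merging vertices, the couplings are critical: $J_e=\beta_c:=\frac12\log(1+\sqrt2)$.

\paragraph{The double random current} A \emph{current} is a function $\n:E\to\{0,1,2,\dots\}$. Its weight is $w(\n):=\prod_eJ_e^{\n_e}/\n_e!$, and its set of \emph{sources} $\partial\n$ consists of the vertices at which the sum of $\n$ over the incident edges is odd. If $Z^A_G$ is the total weight of the currents with sources $A$, then $\av{\sigma_A}_G=Z_G^A/Z_G^\emptyset$. Under $\PP_G^{A,B}$, the currents $\n_1$ and $\n_2$ are independent, have sources $A$ and $B$, and are sampled proportionally to their weights. We set $\PP_G:=\PP_G^{\emptyset,\emptyset}$, and $\PP_{\Z^2}$ is the weak limit of $\PP_{\Lambda_L}$ as $L\to\infty$.

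A \emph{cluster} is a connected component of the graph $(V,\{e:(\n_1+\n_2)_e>0\})$. We write $U\lr U'$ if some cluster meets both $U$ and $U'$, and $\cC(U)$ for the set of vertices connected to $U$. For a subgraph $Q$, a \emph{$Q$-cluster} is a cluster of the restriction of $\n_1+\n_2$ to $Q$.

\subsection{Main results}

\begin{theorem}[Connection to a neighbourhood of the boundary]\label{thm:main}
There exists $C>0$ such that for all integers $r,R$ with $1\le r\le R/2$ and every domain $\Omega\supset\Lambda_{2R}$,
\[
\PP_\Omega[\Lambda_R\lr\partial_r\Omega]\le\frac{C}{\log(R/r)}.
\]
\end{theorem}

The probability in \eqref{eq:DLQ} is therefore of order exactly $1/\log(R/r)$, however rough the boundary is. When a cluster has to approach two distant parts of the boundary, it pays this price twice.

\begin{theorem}[Crossing between two boundary arcs]\label{thm:quad}
For every $\kappa>0$ there exists $C=C(\kappa)>0$ such that the following holds. Let $1\le r\le R/2$, and let $I_1,I_2$ be two arcs of the boundary of a domain $\Omega$ with $\dist(I_1,I_2)\ge R$ and $\diam(I_1)\le\kappa R$. Then
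\[
\PP_\Omega[I_1^r\lr I_2^r]\le\frac{C}{\log^2(R/r)}.
\]
\end{theorem}

This is optimal. For instance, for opposite sides of a square and $R/r$ large, a lower bound of the same order is given by \cite[Corollary~4.6]{DLQ2}.

The next result concerns near contacts in the bulk. Let $A_4^\square(x,r,R)$ be the event that two distinct $\Lambda_R(x)$-clusters meet both $\Lambda_r(x)$ and $\partial\Lambda_R(x)$. By \cite[Theorem~1.3]{DLQ2}, the probability that this happens for some $x\in\Lambda_R$ tends to $0$ with $r/R$. We determine the rate.

\begin{theorem}[Near contacts between two clusters]\label{thm:piv}
There exist $c,C>0$ such that for all integers $r,R$ with $1\le r\le R/2$ and every domain $\Omega\supset\Lambda_{2R}$,
\[
\PP_\Omega[\exists x\in\Lambda_R:A_4^\square(x,r,R)]\le\frac{C}{\log(R/r)}.
\]
Under $\PP_{\Z^2}$, the same event has probability between $c/\log(R/r)$ and $C/\log(R/r)$.
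\end{theorem}

Part of the mechanism behind these estimates needs neither the square lattice nor criticality. For a vertex $o$ of a connected graph $G$ and a non-empty set $K$ of vertices, define
\[
\Capa_o(K):=\Big(\min_\mu\sum_{x,y\in K}\mu(x)\mu(y)\,\frac{\av{xy}_G}{\av{ox}_G\av{oy}_G}\Big)^{-1},
\]
where the minimum is over probability measures on $K$.

\begin{theorem}[Capacity estimate on planar graphs]\label{thm:cap}
Let $G$ be a finite connected plane graph with arbitrary couplings $J_e>0$. For every $o\in\partial G$ and every non-empty $K\subset\partial G\setminus\{o\}$,
\[
\tfrac12\Capa_o(K)\le\PP_G[o\lr K]\le2\Capa_o(K).
\]
\end{theorem}

On a tree, the double random current is independent percolation with parameters $\tanh^2J_e$, and one recovers the upper bound in Lyons' theorem \cite{Lyons}.

Let us describe the proof of Theorem~\ref{thm:main}. As in \cite{DLQ2}, the aim is to show that one contact with the boundary forces many. We condition on the \emph{first} vertex of $\partial_r\Omega$ that is reached, in an order that follows the boundary, and we count the vertices of $\partial\Omega$ itself that are reached. Only a conditional first moment is then needed. It is bounded below by a sum of ratios $\av{oy}\av{xy}/\av{ox}$ computed in a random domain. The main new ingredient is that these ratios decrease when the couplings are increased on the arc between $o$ and $x$ opposite to $y$. Sending those couplings to infinity leads to Dobrushin boundary conditions, where Smirnov's observable bounds the sum below by $c\log(R/r)$ in every domain.

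Bounding a hitting probability through the first point hit is the method of Benjamini, Pemantle and Peres \cite{BPP} for Markov chains. In the continuum, Schramm and Zhou \cite{SZ} used a related martingale argument to study how close SLE comes to the boundary; see also \cite{Cap} for capacity criteria for loop soups and SLE. The use of Smirnov's observable \cite{Smirnov} to estimate boundary connections comes from \cite{CS,DHN,CDH}.

\begin{remark}
We do not prove that $\log(R/r)\,\PP_\Omega[\Lambda_R\lr\partial_r\Omega]$ converges for a domain of fixed shape. We also give no rate for the near contacts between holes considered in \cite[Theorem~1.4]{DLQ2}.
\end{remark}

\paragraph{Organization} Section~\ref{sec:back} collects known results. Section~\ref{sec:prelim} contains the monotonicity property and two estimates on sums of boundary correlations. Theorems~\ref{thm:main} and~\ref{thm:quad} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:piv} in Section~\ref{sec:piv}, and Theorem~\ref{thm:cap} in Section~\ref{sec:cap}.

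\section{Background}\label{sec:back}

\subsection{The switching lemma and the Markov property}

We use Griffiths' inequalities freely: $\av{\sigma_A}$ is non-negative and non-decreasing in the couplings, and $\av{\sigma_A\sigma_B}\ge\av{\sigma_A}\av{\sigma_B}$. As a set of sources, $xy$ stands for $\{x\}\triangle\{y\}$.

\begin{lemma}[Switching lemma \cite{GHS,Aiz}]
For all vertices $x,y$, every set $A$ and every non-negative function $F$ of a current,
\[
\sum_{\substack{\partial\n_1=A\triangle xy\\ \partial\n_2=xy}}F(\n_1+\n_2)w(\n_1)w(\n_2)
=\sum_{\substack{\partial\n_1=A\\ \partial\n_2=\emptyset}}F(\n_1+\n_2)\mathbf 1[x\lr y]\,w(\n_1)w(\n_2).
\]
\end{lemma}

For $o$ and $x$ in the same connected component of $G$, define
\[
\Theta_G(o,x;y):=\frac{\av{oy}_G\av{xy}_G}{\av{ox}_G}.
\]
The switching lemma gives
\begin{equation}\label{eq:switch}
\PP_G[x\lr y]=\av{xy}_G^2\qquad\text{and}\qquad\PP_G^{ox,\emptyset}[y\lr x]=\Theta_G(o,x;y).
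\end{equation}
It also shows that $\n_1+\n_2$ has the same law under $\PP_G^{A,\emptyset}[\,\cdot\mid o\lr x]$ and under $\PP_G^{A\triangle ox,ox}$.

Let $G\setminus T$ be the graph obtained by deleting the vertices of $T$ and the edges incident to them. Both currents vanish on the edges leaving $\cC(U)$. This gives the \emph{Markov property}: under $\PP_G^{A,B}$, given $\cC(U)=T$ and the currents on the edges incident to $T$, the currents on $G\setminus T$ have law $\PP_{G\setminus T}^{A\setminus T,B\setminus T}$.

\subsection{Known bounds on connection probabilities}

\begin{proposition}\label{prop:known}
\begin{enumerate}[label=(\roman*)]
\item Let $U,U'$ be disjoint sets of vertices of $G$, and let $G'$ be obtained by merging them into two vertices $u,u'$. Then $\PP_G[U\lr U']\le\av{uu'}_{G'}^2$.
\item For every $\ep>0$ there exists $M=M(\ep)\ge2$ such that for every finite subgraph $G$ of $\Z^2$, every $z\in\Z^2$ and every $n\ge1$,
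\[
\PP_G[\Lambda_n(z)\lr \Z^2\setminus\Lambda_{Mn}(z)]\le\ep.
\]
\item For every $s\ge1$ and every domain $\Omega\supset\Lambda_{4s}(y)$, we have $\PP_\Omega[A_4^\square(y,1,s)]\le Cs^{-2}$.
\end{enumerate}
\end{proposition}

Item (i) is the monotonicity in couplings \cite[Lemma~3.2]{DLQ2} combined with \eqref{eq:switch}. For (ii), use (i), Griffiths' inequalities and the Edwards--Sokal coupling. They bound the probability by that of a crossing of the annulus in the critical FK-Ising model with wired boundary conditions, which is at most $CM^{-c}$ by the crossing estimates \cite[Theorem~1]{DHN}. Item (iii) is the first assertion of \cite[Theorem~1.3]{DLQ2}, transferred from $\Z^2$ to $\Omega$ by the mixing property \cite[Proposition~3.1]{DLQ2}. It is needed only in Section~\ref{sec:piv}.

\subsection{Boundary correlations on planar graphs}

The unbounded face of a connected plane graph $G$ is bordered by a closed walk, which may visit a vertex several times. Each visit is called a \emph{corner}, and two corners cut the walk into two \emph{arcs}. Vertices are \emph{in cyclic order} if they have corners, not necessarily distinct, that are met in this order when the walk is followed in one of its two directions. Two disjoint sets $I,I'\subset\partial G$ are \emph{non-interlaced} if one can choose a corner for each of their vertices, and a base point on the walk, so that all the corners of $I$ come before all those of $I'$. This holds if $I'$ is a single vertex, or if $I$ and $I'$ are the vertex sets of two arcs.

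For $a,b,c,d$ in cyclic order, the Pfaffian formula \cite{GBK} (see also \cite{ADTW}) reads
\begin{equation}\label{eq:pf}
\av{\sigma_a\sigma_b\sigma_c\sigma_d}=\av{ab}\av{cd}-\av{ac}\av{bd}+\av{ad}\av{bc}.
\end{equation}
Repeated vertices are allowed, as one sees by attaching a pendant edge at each of the four corners. By Griffiths' inequalities the left side is at least $\av{ab}\av{cd}$ and at least $\av{ad}\av{bc}$. Hence
\begin{equation}\label{eq:cross}
\av{ac}\av{bd}\le\min\{\av{ab}\av{cd},\av{ad}\av{bc}\},
\end{equation}
which is the simplest case of the total positivity proved in \cite{Lis}.

We also record a topological fact.

\begin{lemma}\label{lem:remove}
Let $D$ be a domain and let $U$ be a set of vertices, each joined to $\partial D$ by a path of $D$ contained in $U$. Then every component $D'$ of $D\setminus U$ is a domain. Moreover, a bounded face of $D$ that is incident to $D'$ and lies in the unbounded face of $D'$ has a vertex in $U$.
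\end{lemma}

\begin{proof}
The set $U$ lies in the unbounded face of $D'$. So do the other components of $D\setminus U$, since they are adjacent to $U$. The bounded faces of $D'$ are therefore faces of $D$. Conversely, a bounded face of $D$ with a vertex in $D'$ and none in $U$ is a bounded face of $D'$.
\end{proof}

\subsection{Smirnov's function $H$}

For a function $h$ on vertices, let $\Delta h(v):=\sum_{v'\sim v}(h(v')-h(v))$, where neighbours are counted with multiplicity. For a function on faces, $\Delta$ is defined in the same way on the dual graph.

The following lemma is due to Smirnov \cite{Smirnov}, and its boundary terms are a form of those in \cite{CS,DHN}. We need it on graphs with a degenerate boundary, so we include the short proof by disorder variables \cite{KC,CCK}.

\begin{lemma}\label{lem:H}
Let $G$ be a connected plane graph, possibly with loops and multiple edges, with all couplings equal to $\beta_c$. Let $f_0$ be its unbounded face and $o\in\partial G$. Assume that all vertices other than $o$ and all faces other than $f_0$ have degree at most $4$. Then there is a function $H$ from the vertices and faces of $G$ to $[0,1]$ such that:
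\begin{enumerate}[label=(\alph*),noitemsep]
\item $H(f_0)=0$, $H(v)=\av{ov}_G^2$ for $v\in\partial G$, and $H(v)\ge H(f)$ when $v$ is incident to $f$;
\item $\Delta H(v)\ge0$ for $v\ne o$, and $\Delta H(v)\ge\frac12H(v)$ if in addition $v\in\partial G$ and $\deg v\le3$;
\item $\Delta H(f)\le0$ for $f\ne f_0$, and $\Delta H(f)\le-\frac12(1-H(f))$ if in addition $f$ is incident to $o$ and $\deg f\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vertex $v$ and a set of edges $\gamma$, put
\[
X(v,\gamma):=\Big\langle\sigma_o\sigma_v\prod_{e\in\gamma}\exp(-2\beta_c\sigma_e)\Big\rangle_G.
\]
Say that $\gamma$ \emph{leads to} the face $f$ if its dual edges have boundary $f_0+f$ modulo $2$. Two sets leading to $f$ differ by the set $\delta S$ of edges leaving some vertex set $S$. Flipping the spins in $S$ gives
\begin{equation}\label{eq:gauge}
X(v,\gamma\triangle\delta S)=(-1)^{\mathbf 1_S(o)+\mathbf 1_S(v)}X(v,\gamma).
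\end{equation}
Thus $X(v,\gamma)^2$ depends only on $v$ and $f$, and we denote it by $q(v,f)$.

Let $e=vv'$ be an edge between the faces $f$ and $f'$, and let $\gamma$ lead to $f$. Then $\gamma\triangle\{e\}$ leads to $f'$. Set $\eta:=-1$ if $e\in\gamma$ and $\eta:=1$ otherwise, and write $a:=X(v,\gamma)$, $a':=X(v',\gamma)$, $b:=X(v,\gamma\triangle\{e\})$ and $b':=X(v',\gamma\triangle\{e\})$. Since $\exp(\mp2\beta_c\sigma_e)=\sqrt2\mp\sigma_e$, we have $b=\sqrt2a-\eta a'$ and $b'=\sqrt2a'-\eta a$. It follows that
\begin{align}
q(v',f)-q(v,f)=q(v',f')-q(v,f')&=a^2+b^2-2\sqrt2\,ab,\label{eq:incv}\\
q(v,f')-q(v,f)&=a^2+a'^2-2\sqrt2\,\eta\,aa'.\label{eq:incf}
\end{align}
The quadrilaterals $(v,f,v',f')$ tile the sphere. By the first equality in \eqref{eq:incv}, there is therefore a function $H$ with $H(f_0)=0$ and $H(v)-H(f)=q(v,f)$ for all incident $v$ and $f$. It satisfies (a), because the empty set leads to $f_0$.

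If $a_0=a_d$ and the signs $\eta_1,\dots,\eta_d$ have product $-1$, then
\begin{equation}\label{eq:form}
\sum_{k=1}^d\big(a_{k-1}^2+a_k^2-2\sqrt2\,\eta_ka_{k-1}a_k\big)\ge\big(2-2\sqrt2\cos\tfrac\pi d\big)\sum_{k=1}^da_k^2,
\end{equation}
since the largest eigenvalue of the antiperiodic adjacency matrix of a $d$-cycle is $2\cos(\pi/d)$. The constant on the right is $0$ for $d=4$ and is larger than $\frac12$ for $d\le3$.

Turn around a vertex $v\ne o$, modifying $\gamma$ by each edge that is crossed. A full turn replaces $\gamma$ by $\gamma\triangle\delta\{v\}$, so it changes the sign of $X(v,\gamma)$ by \eqref{eq:gauge}. By \eqref{eq:incv}, $\Delta H(v)$ is then a sum of the form \eqref{eq:form}, in which the $a_k^2$ are the values $q(v,f)$ for the faces around $v$. If $v\in\partial G$, one of them is $H(v)$. This proves (b).

Next, fix $\gamma$ leading to $f\ne f_0$. An odd number of sides of $f$ belong to $\gamma$. By \eqref{eq:incf}, $-\Delta H(f)$ is a sum of the form \eqref{eq:form}, in which the $a_k^2$ are the values $q(v,f)$ for the vertices around $f$. If $f$ is incident to $o$, one of them is $1-H(f)$. This proves (c).

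The maximum principle now gives $H\le1$ on vertices and $H\ge0$ on faces. With (a), this shows that $0\le H\le1$ everywhere.
\end{proof}

Let $D$ be a domain and let $W$ be a connected set of vertices that meets $\partial D$. We write $D/W$ for the plane graph obtained by contracting a spanning tree of $W$ to a vertex $o$. The other edges inside $W$ become loops, which do not affect the correlations. The faces of $D/W$ correspond to those of $D$, and Lemma~\ref{lem:H} applies to $D/W$.

\section{Preliminaries for the planar double random current}\label{sec:prelim}

\subsection{Conditional connection probabilities}

The ratio $\Theta$ measures the probability of an additional connection up to a factor two. The first inequality of \eqref{eq:sources} below is \cite[Lemma~3.3]{DLQ2}, and the last assertion is also a consequence of \cite[Proposition~A.3]{AD}.

\begin{lemma}\label{lem:cond}
Let $G$ be a finite graph. For all sets of vertices $U$ and $S\supset A\cup B$,
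\begin{equation}\label{eq:sources}
\PP_G^{A,\emptyset}[U\lr S]\le\PP_G^{A,B}[U\lr S]\le\PP_G^{A,\emptyset}[U\lr S]+\PP_G^{B,\emptyset}[U\lr S].
\end{equation}
If $o$ and $x$ are in the same component of $G$, then for every vertex $y$,
\begin{equation}\label{eq:cond}
\PP_G^{A,\emptyset}\big[y\lr A\cup\{o\}\,\big|\,o\lr x\big]\ge\Theta_G(o,x;y).
\end{equation}
For $A=\emptyset$, the left side of \eqref{eq:cond} is at most $2\Theta_G(o,x;y)$.
\end{lemma}

\begin{proof}
For $T$ disjoint from $S$, the weight of the event $\{\cC(U)=T\}$ is $Z^A_{G\setminus T}Z^B_{G\setminus T}$ times a factor that does not depend on $A$ or $B$. Therefore
\[
\PP_G^{A,B}[U\lr S]=\EE_G[1-\xi_A\xi_B],\qquad\text{where }\ \xi_A:=\mathbf 1[\cC(U)\cap S=\emptyset]\,\frac{\av{\sigma_A}_{G\setminus\cC(U)}}{\av{\sigma_A}_G}\in[0,1].
\]
Since $\xi_A\xi_\emptyset=\xi_A$, the bounds \eqref{eq:sources} follow from $1-\xi_A\le1-\xi_A\xi_B\le(1-\xi_A)+(1-\xi_B)$.

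By the switching lemma, the left side of \eqref{eq:cond} equals $\PP_G^{A\triangle ox,ox}[y\lr A\cup\{o,x\}]$. The two remaining claims follow from \eqref{eq:sources} and \eqref{eq:switch}.
\end{proof}

\subsection{A monotonicity property on planar graphs}

By \eqref{eq:switch}, $\Theta(o,x;y)$ is the probability that a cluster forced to join $o$ to $x$ contains $y$. Strengthening the boundary on one side should attract this cluster, and so pull it away from the other side. The next lemma confirms this.

\begin{lemma}[Monotonicity along the opposite arc]\label{lem:mono}
Let $G$ be a connected plane graph with arbitrary positive couplings. Let $\alpha$ and $\alpha'$ be the two arcs between a corner of $o$ and a corner of $x$. For every vertex $y$ of $\alpha$ and every edge $e$ of $\alpha'$, the ratio $\Theta_G(o,x;y)$ is non-increasing in $J_e$.
\end{lemma}

\begin{proof}
Name the endpoints of $e$ so that $u,v,x,y,o$ are in cyclic order, and set $t_a:=\av{va}/\av{ua}$. If $u,v,a,b$ are in cyclic order, then \eqref{eq:pf} gives
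\[
\frac{\partial}{\partial J_e}\log\av{ab}=\frac{\av{\sigma_u\sigma_v\sigma_a\sigma_b}-\av{uv}\av{ab}}{\av{ab}}
=\frac{\av{ub}\av{va}-\av{ua}\av{vb}}{\av{ab}}=\Theta(a,b;u)\,(t_a-t_b).
\]
This derivative is non-negative, so $t_x\ge t_y\ge t_o$. Applying the formula to $(x,y)$, $(y,o)$ and $(x,o)$, we obtain
\begin{align*}
\frac{\partial}{\partial J_e}\log\Theta(o,x;y)={}&\big[\Theta(x,y;u)-\Theta(x,o;u)\big](t_x-t_y)\\
&+\big[\Theta(y,o;u)-\Theta(x,o;u)\big](t_y-t_o).
\end{align*}
The first bracket has the sign of $\av{uy}\av{xo}-\av{uo}\av{xy}$, and the second has the sign of $\av{uy}\av{xo}-\av{ux}\av{yo}$. Both are non-positive, by \eqref{eq:cross} applied to $u,x,y,o$.
\end{proof}

\subsection{Two harmonic estimates}

For a function $\psi$ on $\Z^2$ or on its dual, let $\cE(\psi)$ be the sum over all edges of the squared increments of $\psi$. We first bound the expected number of boundary vertices that are reached from far away. This is a version of the upper bounds in \cite{DHN,CDH}.

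\begin{lemma}[Few boundary vertices are reached]\label{lem:upper}
Let $D$ be a domain, let $Y\subset\partial D$, and let $\psi:\Z^2\to\mathbb R$ be equal to $1$ on $Y^1$.
\begin{enumerate}[label=(\roman*)]
\item If $W$ is connected in $D$ and meets $\partial D$, and $\psi=0$ on $W$, then
\[
\sum_{y\in Y}\PP_D[y\lr W]\le C\cE(\psi).
\]
\item If $Y'\subset\partial D$ and $\psi=0$ on $(Y')^1$, then
\[
\sum_{y\in Y}\sum_{y'\in Y'}\PP_D[y\lr y']\le C\cE(\psi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Vertices of degree at most $3$ belong to $\partial D$. Conversely, every $y\in\partial D$ is equal or adjacent in $D$ to a vertex $\bar y$ of degree at most $3$, since otherwise the four unit squares around $y$ would be faces of $D$. By Griffiths' inequalities, a two-point function at $y$ is at most $1/\tanh\beta_c$ times the same function at $\bar y$. Moreover, $y\mapsto\bar y$ is at most five-to-one. Let $\bar Y$ and $\bar Y'$ be the images of $Y$ and $Y'$.

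Let $S$ be a non-empty set on which $\psi$ vanishes. Suppose that $h\ge0$ satisfies $\Delta h\ge0$ on $D\setminus S$ and $\Delta h\ge\frac12h$ on $\bar Y$. Let $u$ be equal to $1$ on $\bar Y$, to $0$ on $S$, and harmonic on the rest of the graph $D$. Then $u\ge0$, $\Delta u\le0$ on $\bar Y$ and $\Delta u\ge0$ on $S$. Also, $\sum_S\Delta u$ is the Dirichlet energy of $u$ in $D$, which is at most $\cE(\psi)$. Hence
\begin{equation}\label{eq:green}
\tfrac12\sum_{\bar Y}h\le\sum_Du\,\Delta h=\sum_Dh\,\Delta u\le\cE(\psi)\max_Sh.
\end{equation}

For (i), take $S=W$ and let $h$ be the function $H$ of $D/W$, seen on the vertices of $D$. The claim follows from \eqref{eq:green} and Proposition~\ref{prop:known}(i).

For (ii), take $S=\bar Y'$ and $h=\sum_{o\in S}H_o$, where $H_o$ is the function of Lemma~\ref{lem:H} for $D$ and $o$. The maximum of $h$ is attained at some $o\in S$. There $\Delta H_o(o)\ge-3$, so that $0\ge\Delta h(o)\ge\frac12(h(o)-1)-3$. Thus $h\le7$, and the claim follows from \eqref{eq:green} and \eqref{eq:switch}.
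\end{proof}

The second estimate produces the logarithm. After wiring one side of the domain, the increments of $H$ across edges form a unit flow between $x$ and $o$. Such a flow has energy at least $c\log(N/n)$ in an annulus of radii $n$ and $N$. A summation by parts bounds this energy by the values of $H$ on the other side of the domain.

\begin{lemma}[Many boundary vertices are reached by a forced cluster]\label{lem:lower}
There exist $c,C>0$ such that the following holds for $1\le n\le N$ and $z\in\Z^2$. Let $D$ be a domain, let $x\in\partial D\cap\Lambda_n(z)$ and $o\in\partial D\setminus\Lambda_N(z)$, and let $\alpha$ be one of the two arcs between a corner of $o$ and a corner of $x$. Then
\[
\sum_{y\in\alpha\cap(\Lambda_N(z)\setminus\Lambda_n(z))}\Theta_D(o,x;y)\ge c\log(N/n)-C,
\]
where each vertex is counted once.
\end{lemma}

\begin{proof}
We may assume that $z=0$ and $N\ge100n$. Let $\pi$ be a simple path from $o$ to $x$ made of edges of the other arc. Let $H$ be the function of Lemma~\ref{lem:H} for the graph $D/\pi$ in which $\pi$ is contracted to the distinguished vertex. Sending the couplings on $\pi$ to infinity in Lemma~\ref{lem:mono} gives
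\[
\Theta_D(o,x;y)\ge\av{oy}_{D/\pi}^2=H(y)\qquad\text{for every }y\in\alpha.
\]
It is therefore enough to bound from below the sum $\Sigma$ of $H(y)$ over $y\in\alpha\cap(\Lambda_N\setminus\Lambda_n)$.

\medskip\noindent\emph{Step 1: a unit flow.} Join the two chosen corners by an additional edge $e_0$ drawn in the unbounded face. It cuts this face in two, and we call $f_\alpha$ the part bordered by $\alpha$. Let $\cR$ be the set of bounded faces of $D$ that lie on the same side of the cycle $\pi\cup e_0$ as $f_\alpha$. Define $g:=1-H$ on $\cR$, $g(f_\alpha):=1$, and $g:=0$ on the faces on the other side of the cycle.

For an oriented edge $e$, let $j(e)$ be the value of $g$ on its right minus the value on its left. Then $j$ has zero divergence on $D\cup e_0$ and $|j(e_0)|=1$. Its restriction to $D$ is thus a unit flow between $x$ and $o$. Let $E_0$ be the set of edges of $D$ that leave $\Lambda_k$ for some integer $k\in[4n,N/4]$. At most $8k+4$ edges leave $\Lambda_k$, so the Cauchy--Schwarz inequality gives
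\begin{equation}\label{eq:flow}
\sum_{e\in E_0}j(e)^2\ge\sum_{4n\le k\le N/4}\frac1{8k+4}\ge\tfrac18\log(N/n)-C.
\end{equation}

\medskip\noindent\emph{Step 2: summation by parts.} Choose a function $\chi$ from the unit squares of $\Z^2$ to $[0,1]$ that equals $1$ on the squares with a side in $E_0$, vanishes on the squares with a vertex outside $\Lambda_N\setminus\Lambda_n$, and satisfies $\cE(\chi)\le C$. A piecewise linear function of the distance to the origin will do.

Let $\cR_\pi$ be the set of faces in $\cR$ with a side on $\pi$. In $D/\pi$, these faces have degree at most $3$ and are incident to $o$. Every side of a face $f\in\cR$ that is not on $\pi$ is shared with a face in $\cR\cup\{f_\alpha\}$. Lemma~\ref{lem:H}(c) therefore says that
\[
\sum_{f'}\big(g(f')-g(f)\big)\ge\tfrac12\,g(f)\,\mathbf 1[f\in\cR_\pi],
\]
where $f'$ runs over the faces across these sides. Multiply by $\chi(f)^2g(f)$ and sum over $f\in\cR$. For adjacent faces of $\cR$, use the identity
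\[
(\chi^2g-\chi'^2g')(g-g')=(\chi g-\chi'g')^2-gg'(\chi-\chi')^2,
\]
where primes denote the values at $f'$. Since $0\le g\le1$, we get
\begin{equation}\label{eq:cacc}
\sum_{\{f,f'\}\subset\cR,\ f\sim f'}(\chi g-\chi'g')^2+\tfrac12\sum_{f\in\cR_\pi}\chi^2g^2\le\cE(\chi)+\Phi,
\qquad\Phi:=\sum_{(f,e)}\chi(f)^2H(f).
\end{equation}
The last sum runs over the faces $f\in\cR$ and their sides $e$ shared with $f_\alpha$. An endpoint $y$ of such a side belongs to $\alpha$ and satisfies $H(f)\le H(y)$. Hence $\Phi\le4\Sigma$.

\medskip\noindent\emph{Step 3: the energy of the flow.} The edges of $E_0$ with $j(e)\ne0$ are of four kinds.
\begin{itemize}[noitemsep]
\item Edges between two faces of $\cR$ contribute at most the first term of \eqref{eq:cacc}.
\item Edges of $\pi$ that border a face $f\in\cR$ have $|j(e)|=g(f)$. Each face has at most three of them, so they contribute at most six times the second term of \eqref{eq:cacc}.
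\item Edges between a face $f\in\cR$ and $f_\alpha$ have $j(e)^2=H(f)^2$. They contribute at most $\Phi$.
\item Edges of $\pi$ that border $f_\alpha$ have $|j(e)|=1$. Their endpoints belong to $\alpha$ and have $H=1$, so they contribute at most $4\Sigma$.
\end{itemize}
Altogether, $\sum_{E_0}j(e)^2\le6\cE(\chi)+7\Phi+4\Sigma\le32\Sigma+C$. Comparing with \eqref{eq:flow} concludes the proof.
\end{proof}

\section{Connections close to the boundary: proofs of Theorems~\ref{thm:main} and~\ref{thm:quad}}\label{sec:main}

\subsection{Gaining a logarithm over the first moment}

The upper bounds of Theorems~\ref{thm:main}--\ref{thm:piv} all come from the following proposition. Sources will be needed only in Section~\ref{sec:piv}.

\begin{proposition}\label{prop:key}
There exists $C>0$ such that the following holds for all $r\ge1$ and $R\ge Cr$. Let $D$ be a domain and let $I,I'\subset\partial D$ be non-interlaced. Let $K'\supset I'$ be a set of vertices, each joined to $I'$ by a path of $D$ contained in $K'$, with $\dist(I,K')>R$. Assume either that $A=B=\emptyset$, or that $A\cup B\subset K'=I'$. Then
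\[
\PP_D^{A,B}[I^r\lr K']\le\frac{C}{\log(R/r)}\sum_{y\in Y}\PP_D^{A,B}[y\lr K'],
\]
where $Y:=\{y\in\partial D:\dist(y,I)\le R\}$.
\end{proposition}

We reveal the clusters of the vertices of $I^r$ and $K'$, starting from one side of the domain, until a connection is found. Then we apply Lemma~\ref{lem:lower} in the unexplored domain, to the arc on the other side. We must make sure that this arc is still part of $\partial D$. The obstacle is that a revealed cluster may slip between the first connected vertex and the boundary. Such a cluster passes close to that vertex, so it is small with good probability.

\begin{proof}
By \eqref{eq:sources} we may assume that $B=\emptyset$, at the cost of a factor $2$. Write $\PP:=\PP_D^{A,\emptyset}$ and $K:=I^r$, and let $M:=M(1/4)$ be given by Proposition~\ref{prop:known}(ii).

\medskip\noindent\emph{Step 1: the exploration.} Fix corners for the vertices of $I\cup I'$ and a base point from which the boundary walk meets $I$ before $I'$. Choose a spanning forest of $K$ with one tree rooted at each vertex of $I$, all of height at most $r$. Choose also a spanning forest of $K'$ with one tree rooted at each vertex of $I'$. The \emph{stem} of a vertex is the path joining it to the root of its tree.

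List $K$ as $x_1,x_2,\dots$, tree after tree, taking the roots in the order of the walk. List $K'$ as $x'_1,x'_2,\dots$, tree after tree, taking the roots in the reverse order. Within a tree, every vertex comes after its ancestors.

Let $\mathcal T_{ij}$ be the event that $x_i$ is the first vertex of $K$ connected to $K'$, and that $x'_j$ is the first vertex of $K'$ connected to $x_i$. These events partition $\{K\lr K'\}$. Fix $i$ and $j$, let $b$ and $b'$ be the roots of the trees of $x_i$ and $x'_j$, and set
\[
U:=\cC(\{x_1,\dots,x_{i-1},x'_1,\dots,x'_{j-1}\}).
\]
Let $\mathcal G_{ij}$ be the event that
\begin{enumerate}[label=(G\arabic*),noitemsep]
\item $x_i\notin U$, and no $x_k$ with $k<i$ is connected to $K'$;
\item no cluster of a vertex $x_k$ with $k<i$ meets both $\Lambda_r(b)$ and $\Z^2\setminus\Lambda_{Mr}(b)$;
\item no cluster of a vertex $x'_l$ with $l<j$ in the tree of $x'_j$ meets $\Lambda_{R/M}(b)$.
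\end{enumerate}
This event is determined by $U$ and the currents on the edges incident to $U$. Note that $\mathcal T_{ij}$ is the intersection of (G1) with $\{x_i\lr x'_j\}$.

\medskip\noindent\emph{Step 2: the revealed clusters are often small.} We claim that
\begin{equation}\label{eq:good}
\PP[\mathcal T_{ij}\cap\mathcal G_{ij}]\ge\tfrac12\,\PP[\mathcal T_{ij}].
\end{equation}
The event $\mathcal T_{ij}$ is determined by the clusters that meet $K'$. Given these clusters, the rest of the configuration is a sourceless double current on a subgraph of $\Z^2$. On $\mathcal T_{ij}$, this subgraph contains the clusters of $x_1,\dots,x_{i-1}$. So, given $\mathcal T_{ij}$, condition (G2) fails with probability at most $1/4$.

Condition (G3) is void if $K'=I'$. Otherwise there are no sources. In that case, condition on the clusters of $x_1,\dots,x_i$, which also determine $\mathcal T_{ij}$. On $\mathcal T_{ij}$, the remaining subgraph contains the clusters of $x'_1,\dots,x'_{j-1}$. These vertices are outside $\Lambda_R(b)$, so (G3) fails with conditional probability at most $1/4$. This proves \eqref{eq:good}.

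\medskip\noindent\emph{Step 3: one side of the boundary is intact.} Fix a realization of $U$ and of the currents incident to it for which $\mathcal G_{ij}$ occurs and for which $x_i$ and $x'_j$ lie in the same component $D'$ of $D\setminus U$. The stems of $x_1,\dots,x_{i-1},x'_1,\dots,x'_{j-1}$ are contained in $U$, so $D'$ is a domain by Lemma~\ref{lem:remove}.

Form a Jordan curve $\Gamma$ from a simple path $\gamma$ of $D'$ between $x_i$ and $x'_j$, the stems of $x_i$ and $x'_j$, and a curve in the unbounded face of $D$ between the chosen corners of $b$ and $b'$. The last curve cuts the unbounded face of $D$ into two parts, which lie on opposite sides of $\Gamma$. Call \emph{left} the side of the part adjacent to the base point.

Consider a tree listed before that of $x_i$ in $K$, or before that of $x'_j$ in $K'$. It is contained in $U$ and is disjoint from the two stems, so it avoids $\Gamma$. Its root has a corner on the arc between $b'$ and $b$ through the base point. Hence the whole tree lies strictly to the left of $\Gamma$. We deduce that
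\begin{equation}\label{eq:left}
\text{every vertex of $U\cap(\Lambda_{R/M}(b)\setminus\Lambda_{Mr}(b))$ lies strictly to the left of $\Gamma$.}
\end{equation}
Indeed, the cluster of such a vertex avoids $\gamma$, and there are two cases.
\begin{itemize}
\item It contains some $x_k$ with $k<i$. Then it avoids $K'$ by (G1). By (G2) it avoids $\Lambda_r(b)$, which contains the tree of $x_i$.
\item It contains no $x_k$ with $k<i$. Then it avoids the stem of $x_i$, and it contains some $x'_l$ with $l<j$. By (G3), none of these vertices $x'_l$ is in the tree of $x'_j$. In particular, the cluster avoids the stem of $x'_j$.
\end{itemize}
In both cases the cluster avoids $\Gamma$ and meets an earlier tree, which proves \eqref{eq:left}.

The curve $\Gamma\setminus\gamma$ runs in the unbounded face of $D'$, from a corner of $x_i$ to a corner of $x'_j$. Let $F$ be the part of this face on the right of $\Gamma$, and let $\alpha$ be the arc of $D'$ that borders $F$. Put $n:=Mr+1$ and $N:=R/M-1$. We claim that
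\begin{equation}\label{eq:intact}
\alpha\cap(\Lambda_N(b)\setminus\Lambda_n(b))\subset Y.
\end{equation}
Let $y$ be a vertex of the set on the left. Some face of $D$ incident to $y$ meets $F$. If this face were bounded, it would be contained in $F$. By Lemma~\ref{lem:remove} it would have a vertex in $U$. That vertex would be within distance $1$ of $y$ and in the closure of $F$, contradicting \eqref{eq:left}. So $y\in\partial D$, and \eqref{eq:intact} follows.

\medskip\noindent\emph{Step 4: conclusion.} Let $\mathcal N$ be the number of vertices of $Y$ connected to $K'$. Given a realization as in Step~3, the currents in $D'$ have law $\PP_{D'}^{A\cap D',\emptyset}$, and $\mathcal T_{ij}$ is the event $\{x_i\lr x'_j\}$. Condition also on this event. Since $A\cup\{x'_j\}\subset K'$, it follows from \eqref{eq:cond}, \eqref{eq:intact} and Lemma~\ref{lem:lower} that the conditional expectation of $\mathcal N$ is at least
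\[
\sum_{y\in\alpha\cap(\Lambda_N(b)\setminus\Lambda_n(b))}\Theta_{D'}(x'_j,x_i;y)\ge c\log(R/r),
\]
provided $R/r$ exceeds a universal constant. Summing over $i,j$ and using \eqref{eq:good}, we find
\[
\EE[\mathcal N]\ge\sum_{i,j}\EE\big[\mathcal N\,\mathbf 1_{\mathcal T_{ij}\cap\mathcal G_{ij}}\big]\ge\tfrac c2\log(R/r)\,\PP[K\lr K'].\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The box $\Lambda_R$ does not touch the boundary, so Proposition~\ref{prop:key} does not apply to it directly. We cut $\partial\Omega$ into a bounded number of pieces. For each piece, we enlarge $\Lambda_R$ to a connected set that reaches $\partial\Omega$ far from that piece.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Increasing $R$ enlarges the event and decreases the bound. We may therefore assume that $R$ is the largest integer with $\Lambda_{2R}\subset\Omega$. We may also assume that $R/r$ is large.

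Let $I_0:=\partial\Omega\setminus\Lambda_{4R}$, and let $W_0$ be the component of the origin in $\Omega\cap\Lambda_{3R}$. Since $\Lambda_{3R}\not\subset\Omega$, the set $W_0$ meets $\partial\Omega$.

Choose $z_1,\dots,z_m\in\partial\Omega\cap\Lambda_{4R}$, with $m\le C$, such that the sets $I_l:=\partial\Omega\cap\Lambda_{R/4}(z_l)$ cover $\partial\Omega\cap\Lambda_{4R}$. Let $W_l$ be the component of the origin in $\Omega\setminus\Lambda_{R/2}(z_l)$. Since $\dist(0,z_l)\ge2R$, the box $\Lambda_{R/2}(z_l)$ avoids $\Lambda_R$ and at least one of the four half-axes. Following this half-axis from the origin shows that $W_l$ meets $\partial\Omega$.

For every $0\le l\le m$, we have $\Lambda_R\subset W_l$ and $\dist(I_l,W_l)\ge R/4$. Apply Proposition~\ref{prop:key} at the scales $2r$ and $R/16$, with $I=I_l$, $K'=W_l$, and $I'$ a single vertex of $W_l\cap\partial\Omega$. Then apply Lemma~\ref{lem:upper}(i). We obtain
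\[
\PP_\Omega[I_l^{2r}\lr\Lambda_R]\le\PP_\Omega[I_l^{2r}\lr W_l]\le\frac{C\,\cE(\psi_l)}{\log(R/r)}.
\]
Here $\psi_0$ is $0$ on $\Lambda_{3R}$ and $1$ outside $\Lambda_{7R/2}$, while for $l\ge1$ the function $\psi_l$ is $1$ on $\Lambda_{3R/8}(z_l)$ and $0$ outside $\Lambda_{R/2}(z_l)$. With linear interpolation in between, $\cE(\psi_l)\le C$.

Finally, vertices outside $\partial\Omega$ have degree $4$, so a lattice path started in $\Omega$ stays in $\Omega$ until it meets $\partial\Omega$. Thus $\partial_r\Omega\subset\bigcup_lI_l^{2r}$, and a union bound concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quad}}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
We may assume that $R/r$ is large. For $k=1,2$, let $Y_k$ be the set of vertices of $\partial\Omega$ within distance $R/4$ of $I_k$. We apply Proposition~\ref{prop:key} twice, at the scales $r$ and $R/4$. The first time we take $(I,I',K')=(I_1,I_2,I_2^r)$, and the second time $(I,I',K')=(I_2,\{y\},\{y\})$ for each $y\in Y_1$. This gives
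\[
\PP_\Omega[I_1^r\lr I_2^r]\le\frac{C}{\log(R/r)}\sum_{y\in Y_1}\PP_\Omega[y\lr I_2^r]\le\frac{C}{\log^2(R/r)}\sum_{y\in Y_1}\sum_{y'\in Y_2}\PP_\Omega[y\lr y'].
\]
Let $\psi$ be the piecewise linear function of $\dist(\cdot,I_1)$ that equals $1$ up to $R/3$ and $0$ beyond $2R/3$. Then $\cE(\psi)\le C(\kappa)$, and Lemma~\ref{lem:upper}(ii) bounds the double sum by $C(\kappa)$.
\end{proof}

\section{Near contacts between clusters: proof of Theorem~\ref{thm:piv}}\label{sec:piv}

Once one of the two clusters is revealed, it acts as a free boundary for the other. Proposition~\ref{prop:key} then compares the probability of a contact at distance $r$ with the expected number of contacts at distance $1$, which is bounded.

\begin{proof}[Proof of the upper bound]
Assume that $R/r$ is large and set $s:=\lfloor R/20\rfloor$. The box $\Lambda_R$ is covered by a bounded number of boxes $\Lambda_s(z)$ with $z\in\Lambda_R$. Fix one of them and let $Q:=\Lambda_{10s}(z)\subset\Omega$. For $x\in\Lambda_s(z)$ we have $Q\subset\Lambda_R(x)$. It therefore suffices to bound the probability of the event $\mathcal A$ that, for some $x\in\Lambda_s(z)$, two distinct $Q$-clusters meet both $\Lambda_r(x)$ and $\partial Q$.

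Let $W\subset Q$ be a connected set that meets $\partial Q$, and let $D$ be a component of $Q\setminus W$. It is a domain by Lemma~\ref{lem:remove}. Define
\[
I:=\{v\in D\cap\Lambda_{2s}(z):v\text{ is adjacent to }W\},\qquad I':=D\cap\partial Q.
\]
The set $W$, together with the edges joining it to $I$, is connected and disjoint from the unbounded face of $Q$. Both lie in the unbounded face of $D$, and they reach $I$ and $I'$ respectively. So $I$ and $I'$ are non-interlaced subsets of $\partial D$.

Suppose that $\mathcal A$ occurs, that $W$ is the vertex set of one of the two clusters, and that $D$ contains the other. A path in $\Lambda_r(x)$ with at most $4r$ edges joins the second cluster to $W$. Stopping it just before it meets $W$ shows that $I^{4r}\lr I'$ in $D$.

Condition on the currents on the edges outside $Q$, and on the event that $W$ is the vertex set of a $Q$-cluster. The currents in $D$ then have law $\PP_D^{A,B}$ for some $A,B\subset I'$. Apply Proposition~\ref{prop:key} with $K'=I'$, at the scales $4r$ and $s$:
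\[
\PP_D^{A,B}[I^{4r}\lr I']\le\frac C{\log(R/r)}\sum_{y\in\partial D\cap\Lambda_{3s}(z)}\PP_D^{A,B}[y\lr\partial Q].
\]
By Lemma~\ref{lem:remove}, every $y$ in this sum is at distance $1$ from $W$. If such a $y$ is connected to $\partial Q$ in $D$, then $A_4^\square(y,1,s)$ occurs. In any configuration, at most eight $Q$-clusters are at distance $1$ from a given $y$. Averaging, and summing over $W$ and $D$, we get
\[
\PP_\Omega[\mathcal A]\le\frac{8C}{\log(R/r)}\sum_{y\in\Lambda_{3s}(z)}\PP_\Omega[A_4^\square(y,1,s)].
\]
The sum is bounded by Proposition~\ref{prop:known}(iii). The bound under $\PP_{\Z^2}$ follows by taking $\Omega=\Lambda_L$ and letting $L\to\infty$.
\end{proof}

For the lower bound, we apply the first inequality of \eqref{eq:DLQ} inside a hole of a large cluster.

\begin{proof}[Proof of the lower bound]
We work in $\Lambda_L$ with $L\ge4N$, where $N$ will be a large multiple of $R$. By Kramers--Wannier duality, the edges where $\n_1$ is odd are the interfaces of a critical Ising model on the dual graph. By \cite[Theorem~1]{DHN} and the Edwards--Sokal coupling, this model has a circuit of pluses and a circuit of minuses around the origin in $\Lambda_{2N}\setminus\Lambda_N$ with probability at least some universal $2c_0>0$. In that case, some cluster of $\n_1+\n_2$ contains a circuit around the origin in this annulus. Let $W$ be the outermost cluster with this property.

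Take $N:=8MR$, where $M\ge M(c_0)$ is a large universal integer. By Proposition~\ref{prop:known}(ii), with probability at least $c_0$ the cluster $W$ exists and avoids $\Lambda_{8R}$. Condition on such a $W$. Let $D'\subset\Lambda_{2N}$ be the component of the origin in $\Lambda_L\setminus W$, and let $D$ be the maximal $2$-connected subgraph of $D'$ containing $\Lambda_{8R}$. Then $D$ is a domain bounded by a self-avoiding polygon, and every vertex of $\partial D\subset\partial D'$ is at distance $1$ from $W$.

The choice of $W$ does not depend on the currents in $D'$, and sourceless currents factorize at cut vertices. The currents in $D$ therefore have conditional law $\PP_D$. Let $R'\in[4R,N]$ be the largest integer with $\Lambda_{2R'}\subset D$. By the lower bound in \eqref{eq:DLQ}, with conditional probability at least $c/\log(N/r)$ some cluster meets both $\Lambda_{R'}$ and $\Lambda_r(x)$ for some $x\in\partial D$. This cluster is distinct from $W$, and both of them meet $\Lambda_r(x)$ and leave $\Lambda_R(x)$. Letting $L\to\infty$, we obtain
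\[
\PP_{\Z^2}[\exists x\in\Lambda_{2N}:A_4^\square(x,r,R)]\ge\frac{c}{\log(R/r)}.
\]
A bounded number of translates of $\Lambda_R$ cover $\Lambda_{2N}$, so the claim follows from the translation invariance of $\PP_{\Z^2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cap}}\label{sec:cap}

Write $\mathsf M(x,y):=\av{xy}_G/(\av{ox}_G\av{oy}_G)$. The lower bound is a second moment estimate. The upper bound follows the scheme of \cite{BPP}, with Lemma~\ref{lem:mono} in place of the strong Markov property.

\begin{proof}[Proof of the lower bound]
For a probability measure $\mu$ on $K$, let
\[
Z:=\sum_{x\in K}\mu(x)\,\frac{\mathbf 1[o\lr x]}{\av{ox}_G^2}.
\]
Then $\EE_G[Z]=1$. By Lemma~\ref{lem:cond}, $\PP_G[o\lr x,\ o\lr y]\le2\av{ox}_G\av{oy}_G\av{xy}_G$, so that $\EE_G[Z^2]\le2\sum_{x,y}\mu(x)\mu(y)\mathsf M(x,y)$. The claim follows from $\PP_G[Z>0]\ge1/\EE_G[Z^2]$.
\end{proof}

\begin{proof}[Proof of the upper bound]
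Choose a corner for $o$ and for each vertex of $K$, and list $K$ so that $o,x_1,\dots,x_m$ are in cyclic order. Let $\tau$ be the least $i$ such that $o\lr x_i$, and let $\nu_i:=\PP_G[\tau=i]$.

Fix $i\le k$ and a realization $T$ of $\cC(\{x_1,\dots,x_{i-1}\})$ such that $o$ and $x_i$ are in the same component of $G\setminus T$. We claim that
\begin{equation}\label{eq:delete}
\Theta_{G\setminus T}(o,x_i;x_k)\ge\Theta_G(o,x_i;x_k).
\end{equation}
For $k=i$ both sides equal $1$, so let $k>i$. Draw a curve in the unbounded face between the corners of $o$ and $x_i$. It cuts this face into a part $F$, adjacent to $x_1,\dots,x_{i-1}$, and a part $F'$, adjacent to $x_k$. Every vertex of $T$ is joined inside $T$ to a vertex adjacent to $F$. We can therefore delete the edges incident to $T$ one by one, in such a way that each of them borders the face containing $F$ when it is deleted. Since $o$ and $x_i$ remain connected, this face never merges with the one containing $F'$.

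A deletion outside the current component of $o$ does not change the ratio. A deletion inside it amounts to sending to $0$ a coupling on the arc opposite to $x_k$, which does not decrease the ratio by Lemma~\ref{lem:mono}. In particular the ratio stays positive, so $x_k$ stays in the component of $o$ and the lemma applies again at the next step. This proves \eqref{eq:delete}.

Given such a realization $T$, the event $\{\tau=i\}$ is the event that $o\lr x_i$ in $G\setminus T$. For all other realizations it does not occur. The Markov property, \eqref{eq:cond} and \eqref{eq:delete} therefore give
\[
\PP_G[\tau=i,\ o\lr x_k]\ge\nu_i\,\Theta_G(o,x_i;x_k)=\nu_i\,\mathsf M(x_i,x_k)\,\PP_G[o\lr x_k].
\]
Summing over $i\le k$ yields $\sum_{i\le k}\nu_i\mathsf M(x_i,x_k)\le1$. Put $p:=\sum_i\nu_i=\PP_G[o\lr K]$. Since $\mathsf M$ is symmetric,
\[
\sum_{i,k}\nu_i\nu_k\mathsf M(x_i,x_k)\le2\sum_k\nu_k\sum_{i\le k}\nu_i\mathsf M(x_i,x_k)\le2p.
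\]
Taking $\mu(x_i):=\nu_i/p$ in the definition of the capacity gives $\Capa_o(K)\ge p/2$.
\end{proof}

\end{document}
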